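\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tQ}{\widetilde{\mathbb{Q}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Avoidance couplings under a minimum degree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

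\begin{document}

\begin{abstract}
In an \emph{avoidance coupling}, several simple random walkers on a finite graph move in rotation and no two of them ever share a vertex.
Bates and Podder built such a coupling of two walkers on regular graphs that omit a certain subgraph, and on square-free graphs of minimum degree at least three.
We show that (i) minimum degree three suffices by itself for two walkers, while minimum degree two does not; and (ii) every graph of minimum degree $d$ admits an avoidance coupling of $d-O(d^{3/4}\sqrt{\log d})$ walkers, which is optimal to first order.
The first result determines exactly which regular graphs admit two walkers.
The second is new even for the complete graph $K_n$, where it rules out the upper bound $cn$, $c<1$, proposed by Angel, Holroyd, Martin, Wilson, and Winkler.
\end{abstract}

\maketitle

\section{Introduction}

Angel, Holroyd, Martin, Wilson, and Winkler \cite{AHMWW} asked when several random walkers on one graph can be coordinated so that they never collide.
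The walkers move one at a time in a fixed cyclic order, and none may step onto an occupied vertex.
Nevertheless each of them, watched alone, must be an exact simple random walk.
Such a process is called an avoidance coupling.

On the complete graph $K_n$, the question is how many walkers fit.
When $k$ is a power of $2$, there is a coupling of $k$ walkers on $K_{2k+1}$ \cite[Theorem 6.1]{AHMWW}.
Feldheim \cite{Feldheim} proved that the answer is monotone in $n$, and so obtained $\lceil n/4\rceil$ walkers for every $n$.
These constructions never exceed $n/2$ walkers, and an upper bound $cn$ with $c<1$ was proposed in \cite[Section 9]{AHMWW}; see also the introductions of \cite{BS,BP}.
The best known upper bound, due to Bates and Sauermann \cite{BS}, is $\lceil n-\log n\rceil$.

On other graphs, even two walkers have been a challenge.
Infeld \cite{Infeld} treated several families, among them bipartite graphs of minimum degree at least two.
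The most general results we know of are those of Bates and Podder \cite{BP}.
Their main theorem gives two walkers on any $d$-regular graph with $d\geq4$ in which no two adjacent vertices have $d-1$ common neighbors, and on any $3$-regular graph with at least five vertices that omits a slightly larger subgraph.
They also treat square-free graphs of minimum degree at least three, and they ask whether the subgraph restrictions in their main theorem can be relaxed.

\subsection{Main results}
We show that a lower bound on the degrees is the only hypothesis needed, for two walkers and for many.
Our first result contains both theorems of \cite{BP}.
The \emph{friendship graph} $F_m$ consists of $m$ triangles that share one vertex and are otherwise disjoint.

\begin{thm}\label{two_thm}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every graph of minimum degree at least $3$ admits an avoidance coupling of two walkers.
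Moreover, any two distinct non-adjacent vertices can be prescribed as the starting positions.
\item For every $m\geq1$, the graph $F_m$, which has minimum degree $2$, admits no avoidance coupling of two walkers.
\end{enumerate}
\end{thm}

The proof is in Section~\ref{two_sec}. It settles the regular case completely.

\begin{cor}\label{regular_cor}
A connected regular graph of positive degree admits an avoidance coupling of two walkers if and only if it has at least four vertices.
\end{cor}

Our second result, proved in Section~\ref{many_sec}, shows that the number of walkers can be almost as large as the minimum degree.

\begin{thm}\label{many_thm}
There is an absolute constant $d_0$ such that for $d\geq d_0$, every graph of minimum degree at least $d$ admits an avoidance coupling of at least
\[
d-30\,d^{3/4}\sqrt{\log d}
\]
walkers.
\end{thm}

The leading term cannot be improved, since $K_{d+1}$ has only $d+1$ vertices.
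For complete graphs we obtain the first-order asymptotics, and in particular no upper bound $cn$ with $c<1$ holds.

\begin{cor}\label{complete_cor}
Let $\kappa_n$ be the largest number of walkers in an avoidance coupling on $K_n$. For all large $n$,
\[
n-31\,n^{3/4}\sqrt{\log n}\ \leq\ \kappa_n\ \leq\ \lceil n-\log n\rceil .
\]
The same bounds hold when a loop is added at every vertex.
\end{cor}

The upper bound here is that of \cite{BS}. Both corollaries are deduced in Appendix~\ref{cor_sec}.
Because $d_0$ is very large, we also give in Section~\ref{explicit_sec} a short argument that applies for every $k$.

\begin{thm}\label{explicit_thm}
Let $k\geq2$. Every graph of minimum degree at least $k^k/(k-1)^{k-1}$ admits an avoidance coupling of $k$ walkers.
In particular, minimum degree at least $ek$ suffices.
\end{thm}

\begin{remark}
Several questions remain open.
We do not determine the order of $n-\kappa_n$, which lies between $\log n$ and $n^{3/4}\sqrt{\log n}$.
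We do not find the exact degree threshold for any $k\geq3$, nor do we classify the graphs of minimum degree at most $2$ that admit two walkers.
Finally, the couplings in Theorems~\ref{many_thm} and~\ref{explicit_thm} use the history of the process, so they do not address the Markovian version of the problem studied in \cite{AHMWW}.
\end{remark}

\subsection{Related literature}
Motivation from computing, polling, and frequency hopping is described in \cite{AHMWW,BS,Feldheim}.
A continuous relative of our problem is that of shy couplings.
There, too, degree three appears as a sufficient condition: Benjamini, Burdzy, and Chen \cite{BBC} keep two Brownian motions apart on metric graphs whose vertices all have degree at least three.

Our constructions draw on several earlier ideas.
The coupling in Theorem~\ref{two_thm}(a) generalizes the one in \cite[Theorem 3.1]{AHMWW} for the triangle with loops, and reduces to it on that graph.
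The proof of part (b) adapts the impossibility argument from the same theorem.
Keeping a hidden variable uniform given an observed process is the mechanism of Rogers and Pitman \cite{RP}; the ``excluded vertex'' of \cite{BP} plays a similar role, and \cite{BP} also uses matching theory to couple single steps.
In Section~\ref{many_sec}, scheduling each vertex separately is in the spirit of the $1$-avoidance couplings of \cite[Section 5]{AHMWW}.
The look-ahead used there is a form of the method of conditional probabilities \cite{ES}, and the choice of weights is analogous to matrix scaling \cite{Sinkhorn}.

\subsection{Notation}
Throughout, $G=(V,E)$ is a finite simple graph without isolated vertices, $N(v)$ is the set of neighbors of $v$, and $\log$ is the natural logarithm.
We abbreviate $(X_0,\dots,X_t)$ by $X_{[0,t]}$.

\begin{defn}\label{ac_def}
An \emph{avoidance coupling of $k$ walkers} on $G$ is a $V^k$-valued process $(X^1_t,\dots,X^k_t)_{t\geq0}$ with the following properties.
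\begin{enumerate}[label=\textup{\arabic*.}]
\item (\emph{faithfulness}) For each $j$ and $t\geq 0$, the conditional law of $X^j_{t+1}$ given $X^j_{[0,t]}$ is uniform on $N(X^j_t)$.
\item (\emph{avoidance}) Almost surely, $X^j_t\notin\{X^i_t,X^i_{t+1}\}$ for all $i<j$ and $t\geq0$.
\end{enumerate}
\end{defn}

As in \cite{BP}, the initial distribution is ours to choose.
When $k=2$ we follow \cite{AHMWW} in calling the walkers Alice and Bob, and we write $A_t=X^1_t$ and $B_t=X^2_t$.

\section{Proof of Theorem~\ref{two_thm}: two walkers}\label{two_sec}

\setcounter{subsection}{-1}
\subsection{Outline of coupling}
Until Section~\ref{friend_sec}, assume $G$ has minimum degree at least $3$.
A \emph{triple} is a set of three vertices.
A \emph{frame} is a pair $(a,L)$, where $a\in V$ and $L$ is a two-element subset of $V\setminus\{a\}$.
We construct a Markov chain $(A_t,L_t,B_t)$ in which $(A_t,L_t)$ is a frame and $B_t\in L_t$.
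The set $L_t$ consists of Bob's position and a decoy.
\begin{itemize}
\item Bob's step is uniform given the whole past.
\item Given the frames up to time $t$, Bob is equally likely to be at either vertex of $L_t$.
\item Alice's step depends on which vertex Bob occupies, but is uniform after averaging over the two possibilities.
\end{itemize}
A uniform element of a uniformly random triple in $N(v)$ is a uniform element of $N(v)$.
We may therefore restrict each step to three options.
Alice then has three possible moves, and Bob has six possible pairs $(B_t,B_{t+1})$.
The task is to assign two of Bob's pairs to each of Alice's moves so that they form a new frame.

\subsection{Step 1: combinatorics of compatible moves}

\begin{lemma}\label{triple_lemma}
Let $b_1\neq b_2$ be vertices and let $U,U_1,U_2$ be triples.
There are an enumeration $U=\{a_1,a_2,a_3\}$ and vertices $c_1\in U_1$, $c_2\in U_2$ such that
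\begin{enumerate}[label=\textup{(\roman*)}]
\item $a_1\neq b_1$, $a_2\neq b_2$, and $a_3\notin\{b_1,b_2\}$;
\item $a_i\notin U_i\setminus\{c_i\}$ for $i=1,2$;
\item $a_3,c_1,c_2$ are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a_3\in U\setminus\{b_1,b_2\}$.
The other two elements of $U$ can be named in two ways.
If one way has $a_1=b_1$ or $a_2=b_2$, then the other way has neither, because $b_1\neq b_2$.
This gives (i).

For $i=1,2$, let $C_i=\{a_i\}$ if $a_i\in U_i$, and let $C_i=U_i\setminus\{a_3\}$ otherwise.
Any $c_i\in C_i$ belongs to $U_i$, satisfies (ii), and differs from $a_3$.
Either $C_1=\{a_1\}$ and $C_2=\{a_2\}$, or one of these two nonempty sets has at least two elements.
In both cases we can choose $c_1\neq c_2$.
\end{proof}

\subsection{Step 2: construction of coupling}
Fix an ordering of $V$, and fix one output of Lemma~\ref{triple_lemma} for each input.
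Start from any frame $(A_0,L_0)$, with $B_0$ uniform on $L_0$.

Suppose $A_t=a$ and $L_t=\{b_1,b_2\}$ with $b_1<b_2$.
Sample independent uniformly random triples
\[
U\subset N(a),\qquad U_1\subset N(b_1),\qquad U_2\subset N(b_2),
\]
and apply the lemma.
If $B_t=b_i$, let $B_{t+1}$ be uniform on $U_i$.
The new frame is read from the following table.
\begin{equation}\label{table}
\begin{array}{cc|cc}
B_t & B_{t+1} & A_{t+1} & L_{t+1}\\ \hline
b_1 & \text{in } U_1\setminus\{c_1\} & a_1 & U_1\setminus\{c_1\}\\
b_2 & \text{in } U_2\setminus\{c_2\} & a_2 & U_2\setminus\{c_2\}\\
b_1 & c_1 & a_3 & \{c_1,c_2\}\\
b_2 & c_2 & a_3 & \{c_1,c_2\}
\end{array}
\end{equation}
By (ii) and (iii), $(A_{t+1},L_{t+1})$ is a frame, and in every row $B_{t+1}\in L_{t+1}$.

\subsection{Step 3: verification of necessary properties}
We have $B_t\neq A_t$ because $B_t\in L_t$, and $B_t\neq A_{t+1}$ by (i). This is avoidance.
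Given the whole past, $B_{t+1}$ is a uniform element of a uniform triple in $N(B_t)$, so Bob is faithful.

For Alice, let $\GG_t$ be the $\sigma$-field generated by the frames up to time $t$.
We show by induction that
\begin{equation}\label{hidden}
\text{given $\GG_t$, the vertex $B_t$ is uniform on $L_t$.}
\end{equation}
This holds at time $0$. Assume it at time $t$, and condition on $\GG_t$ and on $U,U_1,U_2$.
The law of the triples depends only on the current frame, so $B_t$ is still uniform on $\{b_1,b_2\}$.
Hence the six pairs $(b_i,u)$ with $u\in U_i$ are equally likely values of $(B_t,B_{t+1})$.
In \eqref{table}, each of $a_1,a_2,a_3$ receives exactly two of these pairs, and their second coordinates are the two elements of the corresponding $L_{t+1}$.
Thus $A_{t+1}$ is uniform on $U$, and given also the new frame, $B_{t+1}$ is uniform on $L_{t+1}$.

Averaging over the triples proves \eqref{hidden} at time $t+1$.
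It also shows that $A_{t+1}$ is uniform on $N(A_t)$ given $\GG_t$.
Since $A_{[0,t]}$ is $\GG_t$-measurable, Alice is faithful.

Finally, suppose we are to start at $A_0=a$ and $B_0=b\notin\{a\}\cup N(a)$.
Sample uniform triples $\{a_1,a_2,a_3\}\subset N(a)$ and $\{c_1,c_2,c_3\}\subset N(b)$, enumerated so that $a_i=c_j$ only if $i=j$.
Choose $i$ uniformly, set $A_1=a_i$ and $L_1=\{c_j:j\neq i\}$, and let $B_1$ be uniform on $L_1$.
Both steps are uniform, and $A_1\neq B_0$.
Moreover $(A_1,L_1)$ is a frame and \eqref{hidden} holds at time $1$, so we may continue with \eqref{table}.
This proves part (a).

\begin{remark}
Any probability vector with entries at most $1/3$ is an average of uniform laws on triples.
The construction therefore couples two copies of any finite Markov chain whose transition probabilities are all at most $1/3$; holding is allowed.
The constant $1/3$ cannot be increased.
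Indeed, by \cite[Theorem 3.1]{AHMWW}, the symmetric chain on three states with holding probability $s<1/3$ has no avoidance coupling, and its largest transition probability is $(1-s)/2$.
\end{remark}

\subsection{Friendship graphs}\label{friend_sec}
Suppose $F_m$ admits an avoidance coupling, and let $c$ be the shared vertex.
From any other vertex, a walker moves to $c$ with probability $1/2$.
Hence $\P(A_1=c)=\frac12\P(A_0\neq c)$, and so $\P(A_\tau=c)\geq1/3$ for some $\tau\in\{0,1\}$.
It follows that
\[
\P(A_\tau=A_{\tau+2}=A_{\tau+4}=c)\geq\tfrac13\cdot\tfrac14=\tfrac1{12}.
\]
On this event, avoidance forces $B_t\neq c$ for all $\tau\leq t\leq\tau+4$.
The latter has probability at most $2^{-4}<1/12$. This contradiction proves part (b). \qed

\section{Proof of Theorem~\ref{many_thm}: almost \texorpdfstring{$d$}{d} walkers}\label{many_sec}

\setcounter{subsection}{-1}
\subsection{Outline of coupling}
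Assume $G$ has minimum degree at least $d$.
All estimates in this section are asserted for $d$ larger than an absolute constant.
\begin{itemize}
\item The walkers are split into $r$ teams of consecutive walkers. A round consists of $r$ \emph{turns}, one for each team.
\item Each vertex has a clock that rings every $r+1$ turns. A team may enter only vertices whose clocks ring at its turn. As the period is longer than a round, any previous occupant has left by then.
\item The clocks are restarted at random times. This is rare enough to waste little capacity, but frequent enough that a walker's trajectory reveals almost nothing about the clocks of vertices she has not visited recently.
\item Each walker chooses among the available vertices according to certain weights, tuned so that her step is exactly uniform given her history.
\item The weights are close to $1$ except at recently visited vertices. This leaves enough room to send teammates to distinct vertices.
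\end{itemize}
Steps 1 and 2 are preparatory. The coupling is defined in Step 3, and the weights are found in Step 4.

\subsection{Step 1: reduction to \texorpdfstring{$d$}{d} options}
Introduce a symbol $\ast\notin V$, put $N(\ast)=V$, and set $X^j_t=\ast$ for $t<0$.
A \emph{menu system} assigns to each walker $j$, each $t\geq0$, and each $x\in V\cup\{\ast\}$ a \emph{menu} $N^j_t(x)\subset N(x)$ with exactly $d$ elements.
Note that $x\notin N^j_t(x)$.

\begin{lemma}\label{menu_lemma}
Suppose that for every menu system there is a process $(X^1_t,\dots,X^k_t)_{t\geq0}$ that has the avoidance property and satisfies
\begin{equation}\label{menu_faith}
\P\big(X^j_t=v\bigm|X^j_{[0,t-1]}\big)=\frac1d\one\{v\in N^j_t(X^j_{t-1})\}\qquad\text{for all $j$ and $t\geq0$.}
\end{equation}
Then $G$ admits an avoidance coupling of $k$ walkers.
\end{lemma}

\begin{proof}
Fix $n$. Choose the menus with $t\leq n$ independently and uniformly at random, fix the others arbitrarily, and run the corresponding process.
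With $x_{-1}=\ast$, we have
\[
\P\big(X^j_{[0,n]}=x_{[0,n]}\big)=\E\prod_{t=0}^n\frac{\one\{x_t\in N^j_t(x_{t-1})\}}{d}=\prod_{t=0}^n\frac{\one\{x_t\in N(x_{t-1})\}}{|N(x_{t-1})|}.
\]
So each walker is faithful up to time $n$, and avoidance holds.
The path space is compact, and both properties concern cylinder events.
Any subsequential weak limit as $n\to\infty$ is thus an avoidance coupling.
\end{proof}

From now on a menu system is fixed.

\subsection{Step 2: the clocks}
Define
\[
q=\Big\lfloor\frac{d^{1/4}}{4\sqrt{\log d}}\Big\rfloor,\qquad r=q-1,\qquad M=\lceil2q\log q\rceil,\qquad H=rM,\qquad\eta=q^{-2}.
\]
We will use the bounds
\begin{equation}\label{params}
16q^2\leq\sqrt d,\qquad M\leq3q\log q\leq q\log d,\qquad q^3M\leq\frac{d}{256\log d}.
\end{equation}
Round $t$ consists of the turns $s=tr+g$ with $0\leq g<r$.
For $b\geq-1$, \emph{block} $b$ consists of the $M$ rounds $bM,\dots,(b+1)M-1$, and hence of $H$ turns.
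Nobody moves in block $-1$.

At each turn, some vertices are \emph{marked}; a mark restarts the clock.
Let $\zeta_b$ denote the set of marks in block $b$.
For $s\geq0$, define the set of vertices \emph{offered} at turn $s$ by
\[
R_s=\left\{v\in V:\ \begin{array}{l}\text{the latest mark of $v$ at or before turn $s$ exists and is}\\ \text{at turn $s-iq$ for some integer $i$ with $1\leq i\leq H/q$}\end{array}\right\}.
\]
Whether $v\in R_s$ depends only on the marks of $v$ at turns $s-H,\dots,s$.
In particular, if $s$ is in block $b$, then $R_s$ is a function of $(\zeta_{b-1},\zeta_b)$.
Let $\Q$ be the law under which each vertex is marked at each turn independently with probability $\eta$.
Put $p=\Q(v\in R_s)$, which depends on neither $v$ nor $s$.
For a set $N$ of $d$ vertices, call the pair $(s,N)$ \emph{sparse} if $|R_s\cap N|<(1-1/q)pd$.

\begin{lemma}\label{clock_lemma}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
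\item For any marks, $R_s\cap R_{s'}=\varnothing$ whenever $0<s'-s\leq r$.
\item $1/(2q)\leq(1-1/q)^2/q\leq p\leq1/q$.
\item Each pair $(s,N)$ is sparse with $\Q$-probability at most $d^{-64M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $v\in R_s\cap R_{s'}$ with $0<s'-s\leq r$.
The latest mark of $v$ at or before $s'$ is at a turn at most $s'-q<s$, so it is also the latest mark at or before $s$.
Then $q$ divides $s'-s$, which is impossible. This proves (a).

For (b), let $x=(1-\eta)^q\in[1-1/q,e^{-1/q}]$ and $I=\lfloor H/q\rfloor\geq q\log q$. Then
\[
p=\sum_{i=1}^I\eta x^i=\eta\,\frac{x(1-x^I)}{1-x}.
\]
The bounds follow from $x^I\leq1/q$ and $q-1\leq x/(1-x)\leq1/(e^{1/q}-1)\leq q$.

For (c), note that $|R_s\cap N|$ is Binomial$(d,p)$ under $\Q$.
By Chernoff's inequality, (b), and \eqref{params}, the probability in question is at most
\[
\exp\Big(-\frac{pd}{2q^2}\Big)\leq\exp\Big(-\frac{d}{4q^3}\Big)\leq d^{-64M}.\qedhere
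\]
\end{proof}

Now set
\[
m=\lfloor(1-4/q)pd\rfloor,\qquad k=rm\leq d,\qquad Z_0=(1-2/q)pd\geq\frac d{4q}.
\]
For $0\leq g<r$, team $g$ consists of walkers $gm+1,\dots,(g+1)m$.
It moves at the turns $tr+g$, $t\geq0$.

\subsection{Step 3: construction of coupling}\label{construction_sec}
We construct the process in chronological order.
At the start of each block we sample all of its marks, and then the teams move turn by turn.
Every walker will always move to a vertex of her current menu.

\subsubsection*{Sampling the marks}
Under $\Q$, a walker might find too few of her options offered.
We exclude this by conditioning on an event of overwhelming probability.

For $b\geq-1$, let $\CC_b$ be the set of pairs $(s,N^j_t(x))$ such that
\begin{itemize}
\item $s\geq0$ is a turn of block $b$ or $b+1$, it lies in round $t$, and walker $j$ moves at turn $s$;
\item by following her menus from her position at the start of block $b-1$, walker $j$ could be at $x$ at time $t-1$.
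\end{itemize}
For $b\leq1$, the position in question is $\ast$.
Each walker contributes at most $\sum_{i<3M}d^i\leq d^{3M}$ pairs, so $|\CC_b|\leq d^{4M}$.
Also, for $b\geq0$, every pair of $\CC_b$ whose turn lies in block $b$ belongs to $\CC_{b-1}$.

For $s$ in block $b+1$, let $h_{s,N}(\zeta_b)=\Q\big((s,N)\text{ is sparse}\mid\zeta_b\big)$.
Given the past, let $\EE_b$ be the set of values of $\zeta_b$ for which
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item no pair $(s,N)\in\CC_b$ with $s$ in block $b$ is sparse;
\item $h_{s,N}(\zeta_b)\leq d^{-32M}$ for every $(s,N)\in\CC_b$ with $s$ in block $b+1$.
\end{enumerate}
We sample $\zeta_b$ from $\Q(\,\cdot\mid\EE_b)$.
Observe that $\EE_b$ is determined by $\zeta_{b-1}$ and the positions at the start of block $b-1$.
It does not depend on the moves made during block $b-1$.

\begin{lemma}\label{good_lemma}
For every $b\geq-1$ and every possible past, $\Q(\zeta_b\notin\EE_b)\leq d^{-28M}$.
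\end{lemma}

\begin{proof}
We use induction on $b$.
A given pair violates (E1) with probability at most $d^{-32M}$, by (E2) for block $b-1$; when $b=-1$ there are no such pairs.
A given pair violates (E2) with probability at most $d^{-32M}$, by Lemma~\ref{clock_lemma}(c) and Markov's inequality.
Now take a union bound over $\CC_b$.
\end{proof}

By (E1), no walker ever faces a sparse pair.

\subsubsection*{Moving a team}
Let $\FF_b$ be the $\sigma$-field generated by all marks and moves in blocks before block $b$, with $\FF_{-1}$ trivial.
For a round $t\geq0$ in block $b$, define
\begin{align*}
\HH^j_t&=\FF_{b-1}\vee\sigma\big(X^j_{[0,t-1]}\big),\\
T_t&=\{u:\ 0\leq u<t,\ u\geq(b-1)M\},\qquad Y^j_t=\{X^j_u:u\in T_t\}.
\end{align*}
The $\sigma$-fields $\HH^j_t$ are finite and increase with $t$.
The set $Y^j_t$ consists of the vertices recently visited by walker $j$, and $|Y^j_t|\leq|T_t|<2M$.

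\begin{defn}
A \emph{weight} for walker $j$ in round $t$ is an $\HH^j_t$-measurable function $w^j_t\colon N^j_t(X^j_{t-1})\to(0,4q]$ such that
\[
1\leq w^j_t(v)\leq1+1/q\qquad\text{whenever }v\notin Y^j_t.
\]
We extend it by zero to the rest of $V$.
\end{defn}

Suppose each member $j$ of the team moving at turn $s$, in round $t$, has been given a weight. Put
\begin{equation}\label{kernel}
Z^j_t=\sum_{v\in R_s}w^j_t(v),\qquad K^j_t(v)=\frac{w^j_t(v)\one\{v\in R_s\}}{Z^j_t}.
\end{equation}

\begin{lemma}\label{capacity_lemma}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $(s,N^j_t(X^j_{t-1}))$ is not sparse, then $Z^j_t\geq Z_0$.
\item If this holds for the whole team, and its members occupied distinct vertices in each earlier round, then $\sum_jK^j_t(v)\leq1$ for every $v\in V$, the sum being over the team.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{params}, $8qM\leq d/(2q^2)\leq pd/q$.
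Every offered vertex of the menu outside $Y^j_t$ has weight at least $1$.
Hence $Z^j_t\geq(1-1/q)pd-2M\geq Z_0$.

In each round of $T_t$, at most one member of the team was at $v$.
So $v\in Y^j_t$ for at most $2M$ members $j$, and
\[
\sum_jw^j_t(v)\leq m(1+1/q)+2M\cdot4q\leq(1-3/q)pd+pd/q=Z_0.\qedhere
\]
\end{proof}

Thus the matrix $(K^j_t(v))_{j,v}$ has row sums $1$ and column sums at most $1$.
It can be completed to a doubly stochastic matrix by adding rows.
By the Birkhoff--von Neumann theorem, there is a random injection from the team into $V$ that sends each $j$ to $v$ with probability $K^j_t(v)$.
We move the team by this injection, using fresh randomness.
Teammates then land on distinct vertices of $R_s$, and
\begin{equation}\label{step_law}
\P\big(X^j_t=v\bigm|\text{all marks and moves sampled before this move}\big)=K^j_t(v).
\end{equation}

It remains to specify the weights. We take them from the next proposition.

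\begin{prop}\label{weight_prop}
Suppose the process has been constructed as above until just before the moves of turn $s$, and let $t$ be the round of $s$.
Then each walker $j$ who moves at turn $s$ has a weight $w^j_t$ such that
\[
\E\big[K^j_t(v)\bigm|\HH^j_t\big]=\frac1d\qquad\text{for all }v\in N^j_t(X^j_{t-1}).
\]
\end{prop}

\subsection{Step 4: existence of the weights}
We now prove Proposition~\ref{weight_prop}.
Let $b$ be the block of $s$, and drop $j$ from the notation.
It suffices to work on one atom of $\HH_t$ of positive probability.
Such an atom is the intersection of an atom $\Omega_0$ of $\FF_{b-1}$ with an event $\{X_u=y_u\text{ for all }u\in T\}$, where $T=T_t$.
It determines the set $Y=\{y_u:u\in T\}$, the current menu $N$, and the menus and weights $w_u$ of all rounds $u\in T$.
Write $s_u$ for the turn at which our walker moves in round $u$, so that $s_t=s$.

The marks not determined by $\Omega_0$ are $z=(\zeta_{b-1},\zeta_b)$.
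In this step, $\Q$ denotes the product law of $z$, and all earlier marks are held at their values on $\Omega_0$.
Let $\tQ$ be the actual law of $z$ given $\Omega_0$.
The set $\EE_{b-1}$ is determined by $\Omega_0$, and $\EE_b$ is determined by $\Omega_0$ and $\zeta_{b-1}$. Therefore
\[
\tQ(z)=\Q(\zeta_{b-1}\mid\EE_{b-1})\,\Q(\zeta_b\mid\EE_b).
\]
By Lemma~\ref{good_lemma}, $(1-2d^{-28M})\tQ\leq\Q$, and so
\begin{equation}\label{tv}
\big|\E_{\tQ}f-\E_\Q f\big|\leq2d^{-28M}\qquad\text{whenever }0\leq f\leq1.
\end{equation}

For $u\in T$, regard $Z_u=\sum_{v\in R_{s_u}}w_u(v)$ as a function of $z$.
For a candidate weight $w$ on $N$, define $Z_t=\sum_{v\in R_s}w(v)$ in the same way.
By (E1) and Lemma~\ref{capacity_lemma}(a),
\begin{equation}\label{Z_lower}
Z_u\geq Z_0\quad\text{on the support of $\tQ$, for all }u\in T\cup\{t\}.
\end{equation}
Consider the event that all of the walker's recent positions were offered to her:
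\[
\OO=\{z:\ y_u\in R_{s_u}\text{ for all }u\in T\}.
\]
We claim that
\begin{equation}\label{likelihood}
\P\big(z,\ X_u=y_u\text{ for all }u\in T\bigm|\Omega_0\big)=\tQ(z)\,\one_\OO(z)\prod_{u\in T}\frac{w_u(y_u)}{Z_u(z)}.
\end{equation}
To see this, expand the probability of the marks and all moves by the chain rule.
The two factors for the marks involve no moves from blocks $b-1$ and $b$, and their product is $\tQ(z)$.
Now sum over the moves of the other walkers, from the latest turn to the earliest.
By \eqref{step_law}, turn $s_u$ contributes $K_u(y_u)$, which depends only on $\Omega_0$, $z$, and our walker's own path.
Every other turn contributes $1$. This gives \eqref{likelihood}.

In particular $\OO$ is nonempty, and we may define
\[
p_v=\Q(v\in R_s\mid\OO),\qquad v\in N.
\]
Since $\OO$ is an intersection of events that each concern a single vertex, the marks of different vertices remain independent under $\Q(\,\cdot\mid\OO)$.

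\begin{claim}\label{prob_claim}
We have $p_v=p$ for $v\in N\setminus Y$, and $p_v\geq1/(2q^2)$ for all $v\in N$.
Moreover, $\Q(\OO)\geq d^{-7M}$.
\end{claim}

\begin{proof}
The event $\{v\in R_s\}$ depends only on the marks of $v$ in blocks $b-1$ and $b$.
If $v\notin Y$, then $\OO$ does not involve these marks, and so $p_v=p$.

A vertex $v\in N$ is not the walker's current position.
Hence her visits to $v$, if any, occurred at turns at most $s-2r<s-q$.
The event that $v$ is marked at turn $s-q$ and at none of the next $q$ turns is therefore independent of $\OO$.
It implies $v\in R_s$, and it has probability $\eta(1-\eta)^q\geq1/(2q^2)$.

For the last bound, take any $z\in\OO$.
For each $u\in T$, single out the latest mark of $y_u$ at or before turn $s_u$.
Delete from $z$ all other marks on vertices of $Y$.
The result still lies in $\OO$, and it has at most $|T|$ marks on $Y$.
Requiring the marks on $Y$ to be exactly these gives
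\[
\Q(\OO)\geq\eta^{|T|}(1-\eta)^{2H|T|}.
\]
By \eqref{params}, $(1-\eta)^{2H}\geq e^{-4H/q^2}\geq e^{-4M/q}\geq q^{-12}$.
Thus $\Q(\OO)\geq q^{-28M}\geq d^{-7M}$.
\end{proof}

We look for the weight in the box
\[
\WW=\Big\{w\colon N\to\mathbb R\ :\ \frac p{p_v}\leq w(v)\leq\Big(1+\frac1q\Big)\frac p{p_v}\text{ for all }v\in N\Big\}.
\]
By Claim~\ref{prob_claim} and $p\leq1/q$, every $w\in\WW$ satisfies the bounds required of a weight.
For $w\in\WW$ and $v\in N$, define on our atom
\[
\alpha_v(w)=\frac1{p_v}\,\E\Big[\frac{\one\{v\in R_s\}}{Z_t}\Bigm|\HH_t\Big].
\]
This is a continuous function of $w$, by \eqref{Z_lower}.
The next claim is the key estimate.

\begin{claim}\label{ratio_claim}
For all $w\in\WW$ and $v,v'\in N$, we have $0<\alpha_v(w)\leq(1+1/q)\,\alpha_{v'}(w)$.
\end{claim}

\begin{proof}
Define
\[
\Phi(z)=\prod_{u\in T\cup\{t\}}\frac{Z_0}{\max\{Z_u(z),Z_0\}}.
\]
There are at most $2M$ factors, and $Z_u\leq4qd$.
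Hence $1\geq\Phi\geq(16q^2)^{-2M}\geq d^{-M}$.
By \eqref{Z_lower} and \eqref{likelihood}, there is $c>0$ not depending on $v$ such that
\[
\alpha_v(w)=\frac c{p_v}\,\E_{\tQ}\big[\Phi\,\one_\OO\,\one\{v\in R_s\}\big].
\]
With $\Q$ in place of $\tQ$, the expectation is at least $d^{-M}\Q(\OO)p_v\geq d^{-9M}$, by Claim~\ref{prob_claim}.
So by \eqref{tv}, passing from $\Q$ to $\tQ$ changes it by a relative error of at most $2d^{-19M}\leq1/d$.
That is,
\begin{equation}\label{alpha_beta}
1-\frac1d\leq\frac{\alpha_v(w)}{c\,\Q(\OO)\,\beta_v}\leq1+\frac1d,\qquad\text{where}\quad\beta_v=\frac1{p_v}\E_\Q\big[\Phi\,\one\{v\in R_s\}\bigm|\OO\big]>0.
\end{equation}

Changing the marks of the single vertex $v$ changes each $Z_u$ by at most $4q$.
It therefore changes $\Phi$ by a factor of at most
\[
\lambda=\Big(1+\frac{4q}{Z_0}\Big)^{2M}\leq\exp\Big(\frac{32q^2M}d\Big)\leq\exp\Big(\frac1{8q\log d}\Big).
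\]
Let $\Phi_v$ be the minimum of $\Phi$ over all choices of the marks of $v$ in $z$, the other marks being fixed.
Then $\Phi_v\leq\Phi\leq\lambda\Phi_v$, and $\Phi_v$ is independent of $\{v\in R_s\}$ under $\Q(\,\cdot\mid\OO)$.
Consequently $\beta_v$ and $\E_\Q[\Phi\mid\OO]$ both lie between $\E_\Q[\Phi_v\mid\OO]$ and $\lambda\E_\Q[\Phi_v\mid\OO]$.
As $\E_\Q[\Phi\mid\OO]$ does not depend on $v$, we get $\beta_v\leq\lambda^2\beta_{v'}$.
Now \eqref{alpha_beta} gives
\[
\frac{\alpha_v(w)}{\alpha_{v'}(w)}\leq\lambda^2\,\frac{1+1/d}{1-1/d}\leq1+\frac1q.\qedhere
\]
\end{proof}

By Claim~\ref{ratio_claim}, the formula
\[
(\Psi w)(v)=\frac p{p_v}\cdot\frac{\max_{v'\in N}\alpha_{v'}(w)}{\alpha_v(w)}
\]
defines a continuous map from the compact convex set $\WW$ to itself.
Brouwer's theorem provides a fixed point $w$. For this weight,
\[
\E[K_t(v)\mid\HH_t]=w(v)\,p_v\,\alpha_v(w)=p\max_{v'\in N}\alpha_{v'}(w),\qquad v\in N.
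\]
These $d$ numbers are equal and their sum is $1$, so each is $1/d$.
This proves Proposition~\ref{weight_prop}. \qed

\subsection{Step 5: verification of necessary properties}
By \eqref{step_law} and Proposition~\ref{weight_prop}, $X^j_t$ is uniform on $N^j_t(X^j_{t-1})$ given $\HH^j_t$.
Since $X^j_{[0,t-1]}$ is $\HH^j_t$-measurable, \eqref{menu_faith} holds.

For avoidance, let $i<j$ belong to teams $g\leq g'$. Then
\[
X^i_t\in R_{tr+g},\qquad X^j_t\in R_{tr+g'},\qquad X^i_{t+1}\in R_{(t+1)r+g}.
\]
If $g=g'$, then $X^i_t\neq X^j_t$ because the team moves by an injection.
If $g<g'$, the same conclusion follows from Lemma~\ref{clock_lemma}(a).
That lemma also gives $X^i_{t+1}\neq X^j_t$, since the two turns differ by $r+g-g'\in\{1,\dots,r\}$.

Lemma~\ref{menu_lemma} now yields an avoidance coupling of $k$ walkers on $G$.
By Lemma~\ref{clock_lemma}(b), $rp\geq(1-1/q)^3$. Hence
\[
k\geq(1-4/q)\,rpd-r\geq(1-7/q)d-q\geq d-30\,d^{3/4}\sqrt{\log d},
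\]
which completes the proof of Theorem~\ref{many_thm}. \qed

\section{Proof of Theorem~\ref{explicit_thm}: a bound for every \texorpdfstring{$k$}{k}}\label{explicit_sec}

\setcounter{subsection}{-1}
\subsection{Outline of coupling}
Put $\rho=1-1/k$.
The hypothesis says that every degree is at least $k\rho^{-(k-1)}$, a number that lies in $[2k,ek)$.
We sample the positions one at a time, in the order $X^1_0,\dots,X^k_0,X^1_1,\dots$, and call each of these a \emph{move}.
We maintain the following property:
\begin{equation}\label{spread}
\text{given all earlier moves, each move lands on any given vertex with probability}\leq1/k.
\end{equation}
Between two moves of one walker, \eqref{spread} leaves each of her neighbors a fair chance of being free.
This will allow her to make a uniform step that again satisfies \eqref{spread}.

For the first $k$ moves, each walker chooses a uniformly random unoccupied vertex.
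Since $|V|\geq2k$, property \eqref{spread} holds for these moves.

\subsection{Step 1: combinatorics of compatible moves}
Suppose the process has been defined, subject to \eqref{spread}, until just before the move $X^j_{t+1}$.
Condition on all moves up to and including $X^j_t=x$, and let $D=|N(x)|$.
Each other walker has since moved exactly once.
Let $S$ be the random set of their $k-1$ destinations, and let $\pi$ be its conditional law.

\begin{lemma}\label{hall_lemma}
For every $U\subset N(x)$, we have $\E_\pi\min\{1,|U\setminus S|/k\}\geq|U|/D$.
\end{lemma}

\begin{proof}
If $|U|\geq2k-1$, then $|U\setminus S|\geq k$ and the left side equals $1$.

If $|U|\leq k$, then by \eqref{spread}, each vertex of $U$ is missed by all $k-1$ moves with probability at least $\rho^{k-1}$.
So the left side is at least $|U|\rho^{k-1}/k\geq|U|/D$.

Finally, suppose $|U|=k+i$ with $0<i<k-1$.
At least $k$ vertices of $U$ are missed by the first $i$ moves.
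Choose $k$ of them at that moment.
Each is missed by the remaining moves with conditional probability at least $\rho^{k-1-i}$.
So the left side is at least
\[
\rho^{k-1-i}\geq\rho^{k-1}(1+i/k)=|U|\rho^{k-1}/k\geq|U|/D.\qedhere
\]
\end{proof}

\subsection{Step 2: construction and verification}
Form a network with a source, a sink, a node for each $S$ with $\pi(S)>0$, and a node for each $v\in N(x)$.
The arcs and their capacities are
\[
\text{source}\to S:\ \pi(S),\qquad S\to v:\ \pi(S)/k\quad(v\notin S),\qquad v\to\text{sink}:\ 1/D.
\]
Given a cut, let $U$ be the set of $v\in N(x)$ on the side of the sink.
The capacity of the cut is at least
\[
1-\frac{|U|}D+\sum_S\pi(S)\min\Big\{1,\frac{|U\setminus S|}k\Big\},
\]
which is at least $1$ by Lemma~\ref{hall_lemma}.
By the max-flow min-cut theorem there is a flow $f$ of value $1$.
It saturates every arc at the source and at the sink.

Given all earlier moves, let walker $j$ go to $v\in N(x)\setminus S$ with probability $f(S,v)/\pi(S)$.
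These probabilities sum to $1$ and are at most $1/k$, so \eqref{spread} persists.
Avoidance holds because $S$ is the set of vertices occupied by the other walkers.
Given the moves up to and including $X^j_t$, the walker goes to $v$ with probability $\sum_Sf(S,v)=1/D$.
These moves include $X^j_{[0,t]}$, so she is faithful. \qed

\appendix
\section{Proofs of Corollaries~\ref{regular_cor} and~\ref{complete_cor}}\label{cor_sec}

\begin{proof}[Proof of Corollary~\ref{regular_cor}]
The graphs in question with fewer than four vertices are $K_2$ and $K_3$.
On $K_2$, the condition $B_0\neq A_0$ forces $A_1=B_0$.
The graph $K_3=F_1$ is covered by Theorem~\ref{two_thm}(b).

A connected regular graph with at least four vertices is either a cycle or has degree at least $3$.
In the latter case Theorem~\ref{two_thm}(a) applies.
On a cycle we use the coupling noted in \cite{AHMWW}: start the walkers at distinct non-adjacent vertices, and in each round let one fair coin send both clockwise or both counterclockwise.
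\end{proof}

\begin{proof}[Proof of Corollary~\ref{complete_cor}]
The lower bound for $K_n$ is Theorem~\ref{many_thm} with $d=n-1$.
A coupling on $K_n$ gives one of the same size on the looped graph: in each round, independently with probability $1/n$, let all walkers stay where they are \cite[Remark 1.4]{BS}.
The upper bound $\lceil n-\log n\rceil$ for both graphs, valid for $n\geq3$, is \cite[Theorem 1.2]{BS}.
\end{proof}

\end{document}
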